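\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Ts}{T_{\mathrm{scan}}}
\newcommand{\Tg}{T_{\mathrm{GD}}}
\newcommand{\ds}{\mathsf{d}_{\mathrm{scan}}}
\newcommand{\dg}{\mathsf{d}_{\mathrm{GD}}}

\title{Cutoff and the twofold speedup of the systematic scan dynamics\\ for the ferromagnetic Potts model on general graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The systematic scan dynamics updates the vertices of a spin system in a fixed cyclic order, while the Glauber dynamics updates them at random. A folklore conjecture says that the scan should mix at least twice as fast. Blanca and Rafid recently confirmed this for the ferromagnetic $q$-state Potts model on the complete graph, where they also proved that the scan has cutoff.

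We prove the twofold speedup on every regular graph whose degree exceeds a constant $\Delta_0(q,\beta)$, for every scan order, every $q\ge2$ and every $\beta$ below the spinodal threshold $\beta_s$. When the degree is at least $C\log^2n$, we determine the mixing time of every scan up to an additive constant. This gives cutoff with a bounded window, and we find the exact range of the leading constant over all regular graphs and orders. We then show that the conjecture is false for the lattice Ising model. In every dimension $d\ge2$, at all temperatures slightly above the critical one, the checkerboard scan is less than twice as fast as the Glauber dynamics, by a margin that does not vanish at criticality.
\end{abstract}

\section{Introduction}

A Gibbs sampler resamples one variable at a time from its conditional distribution. The \emph{Glauber dynamics} picks this variable at random, and the \emph{systematic scan dynamics} cycles through the variables in a fixed order. Anyone choosing between them wants to know the ratio of their running times. For arbitrary distributions the ratio can be polynomially large in either direction~\cite{RR,HDMR,GM}. For natural spin systems one expects a much cleaner answer. A folklore conjecture, recorded in~\cite{BR}, is that in a wide range of settings the scan needs at most half as many updates. Testing it requires the leading constants of two mixing times, one of them for a global, non-reversible chain.

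We study the conjecture for the ferromagnetic Potts model. Let $G$ be a graph on $V=\{1,\dots,n\}$ with maximum degree $\Delta$. The Gibbs distribution on $\{1,\dots,q\}^V$ is
\[
\mu(\sigma)\propto\exp\Big\{\frac{\beta}{\Delta}\sum_{uv\in E(G)}\one(\sigma_u=\sigma_v)\Big\}.
\]
One step of the scan performs heat-bath updates at $1,2,\dots,n$, in this order. The labeling of $G$ is arbitrary, so this covers every scan order. The Glauber dynamics is run in continuous time, with heat-bath updates at rate one at each vertex. Both chains thus make $n$ updates per unit of time on average. We write $\ds(t)$ and $\dg(t)$ for their total variation distances to $\mu$ at time $t$, maximized over the initial configuration. The mixing times $\Ts(\varepsilon)$ and $\Tg(\varepsilon)$ are the first times at which these are at most $\varepsilon$. There is \emph{cutoff} if the mixing times at any two fixed values of $\varepsilon\in(0,1)$ have ratio tending to $1$.

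The spinodal threshold $\beta_s=\beta_s(q)$ of~\cite{Cuff} is given by
\begin{equation}\label{eq:betas}
\frac1{\beta_s}=\sup_{y>0}\frac{\psi(y)}y,\qquad \psi(y)=\frac{e^y}{e^y+(q-1)e^{-y/(q-1)}}-\frac1q .
\end{equation}
Since $\psi'(0)=1/q$, we have $\beta_s\le q$. Throughout, $\theta=\beta/q$. On the complete graph with $\beta<\beta_s$, the Glauber dynamics has cutoff at time $\frac{\log n}{2(1-\theta)}$~\cite{LLP,Cuff}. Blanca and Rafid~\cite{BR} proved that the scan has cutoff there at $\frac{\log n}{2b}+O(1)$, where $b>0$ solves $\theta(e^b-1)=b$, and observed that this is at least twice as fast. Both chains are exponentially slow when $\beta>\beta_s$.

Our first result shows that the speedup needs neither the symmetry nor the density of the complete graph.

\begin{theorem}\label{thm:speedup}
Fix $q\ge2$, $0<\beta<\beta_s$ and $\delta>0$. There is $\Delta_0$ such that the following holds for every $\varepsilon\in(0,1)$, with a constant $C=C(q,\beta,\delta,\varepsilon)$. For every graph of maximum degree $\Delta\ge\Delta_0$ and every scan order,
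\[
\Ts(\varepsilon)\le\frac{(1+\delta)\log n}{2\log(2/\theta-1)}+C .
\]
If the graph is regular, then also
\[
\Tg(\varepsilon)\ge\frac{(1-\delta)\log n}{2(1-\theta)}-C .
\]
In particular, along any sequence of regular graphs of degree at least $\Delta_0(q,\beta)$ with $n\to\infty$, and for any scan orders, $\liminf\Tg(\varepsilon)/\Ts(\varepsilon)>2$.
\end{theorem}

The last assertion holds because $\log(2/\theta-1)=2\operatorname{artanh}(1-\theta)>2(1-\theta)$. The degree may stay bounded, and nothing is assumed about girth or expansion. The complete graph shows that the range of $\beta$ cannot be enlarged. It also shows, with $q=2$ and $\beta\uparrow2$, that the constant $2$ cannot be raised.

For polylogarithmic degrees we can locate the mixing time. For $x\in(0,1)$, define vectors $m^x_t\in\mathbb R^V$ by $m^x_0=\one$ and
\begin{equation}\label{eq:rec}
m^x_t(v)=\frac x\Delta\Big(\sum_{u\sim v,\;u<v}m^x_t(u)+\sum_{u\sim v,\;u>v}m^x_{t-1}(u)\Big).
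\end{equation}
Write $m_t=m_t^\theta$ and $t_*=\min\{t:\|m_t\|_2\le1\}$.

\begin{theorem}\label{thm:cutoff}
Fix $q\ge2$ and $0<\beta<\beta_s$. There is $C_0$ such that, for every graph of maximum degree $\Delta\ge C_0\log^2n$, every scan order and every fixed $\varepsilon\in(0,1)$,
\[
\Ts(\varepsilon)=t_*+O(1).
\]
If the graph is regular, then
\[
\frac{\log n}{4\log(1/\theta)}-O(1)\le t_*\le\frac{\log n}{2\log(2/\theta-1)}+O(\log\log n),
\]
so the scan has cutoff with an $O(1)$ window. Both leading constants are attained.
\end{theorem}

On the complete graph, \eqref{eq:rec} is essentially the linear recursion solved in~\cite{BR}, and $t_*$ is their cutoff time. On other graphs the cutoff time depends on the order.

It is tempting to regard the degree assumption in Theorem~\ref{thm:speedup} as an artifact of the proof. Our last result shows that it cannot be dropped in general. Consider the Ising model $\mu(\sigma)\propto\exp\{J\sum_{u\sim v}\sigma_u\sigma_v\}$, $\sigma_v=\pm1$, on the torus $(\mathbb Z/L\mathbb Z)^d$ with $L$ even, and let $J_c$ be the critical coupling of $\mathbb Z^d$. The \emph{checkerboard scan} updates all even sites and then all odd sites.

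\begin{theorem}\label{thm:lattice}
For every $d\ge2$ there are $\delta>0$ and $J_0<J_c$ such that, for all $J\in(J_0,J_c)$ and $\varepsilon\in(0,1)$, the checkerboard scan satisfies
\[
\limsup_{L\to\infty}\frac{\Tg(\varepsilon)}{\Ts(\varepsilon)}\le2-\delta .
\]
\end{theorem}

The conjecture therefore fails for the standard parallel scan of the two-dimensional Ising model, inside the high-temperature phase. Both behaviors occur on the same lattice. For fixed $a\in(0,1)$ and large $d$, Theorem~\ref{thm:speedup} gives a speedup larger than $2$ at $J=a/(2d)$, while $J_c\sim1/(2d)$.

Three questions remain open. We do not prove cutoff for degrees below $C_0\log^2n$. We compare the two chains only on regular graphs. Finally, Theorem~\ref{thm:lattice} concerns only the checkerboard order.

We now turn to earlier work on the factor two. For Gaussian targets the mean of the scan follows the Gauss--Seidel iteration, and this has been used to compare update schedules~\cite{AG,RS}. The rates $\theta^2$ and $\theta/(2-\theta)$ behind Theorem~\ref{thm:cutoff} are the classical bounds of Kahan and Varga~\cite{Kahan,Varga} on the spectral radius of that iteration. Dyer, Goldberg and Jerrum~\cite{DGJ} gained a related factor of two in coupling upper bounds for the scan, under a Dobrushin-type condition with a symmetric dependency matrix. A twofold speedup is also known for adjacent transpositions~\cite{NN}. For spin systems, general comparisons lose logarithmic or polynomial factors~\cite{PW,GM}, and the recent $O(\log n)$ bounds under approximate tensorization of entropy~\cite{BR2} do not identify the leading constant. For the Potts model there is a further obstacle: spectral independence can fail inside the uniqueness regime~\cite{BGPZ}. We do not use it.

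Cutoff is better understood for the Glauber dynamics. Lubetzky and Sly proved it for the Ising model on lattices~\cite{LS13} and, at high enough temperature, on all graphs of bounded degree~\cite{LS17}. In~\cite{LS17} it occurs when the vector of magnetizations has norm one, which is the model for our $t_*$. Yang and Sly~\cite{YS} treat the Potts model on tori at high enough temperature, and Pedrotti and Salez~\cite{PS} give a general criterion based on local Poincar\'e inequalities. For scans of spin systems, the only earlier cutoff result we know of is~\cite{BR}.

\subsection{Proof Sketch}

Until Section~\ref{sec:lattice} we fix $q$ and $0<\beta<\beta_s$, and put $\kappa=\beta/\beta_s$, so that $\theta\le\kappa<1$. Constants $c,C$ depend only on $q$, $\beta$ and any fixed parameters in the statement at hand.

Near equilibrium, an update gives a vertex about $\theta$ times the average bias of its neighbors. For the scan this suggests the recursion~\eqref{eq:rec}. We need the following finite-time form of the Kahan--Varga bounds.

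\begin{lem}\label{lem:rec}
For all $t\ge0$ we have $m^x_{t+1}\le x\,m^x_t$ coordinatewise, and
\[
\|m^x_t\|_2\le2e(t+1)\sqrt n\Big(\frac x{2-x}\Big)^t.
\]
If $G$ is regular, then $\|m^x_t\|_2\ge\frac12\sqrt n\,x^{2t}$.
\end{lem}

There are two difficulties in justifying the linear prediction. First, a coupling argument naturally gives the $\ell_1$ norm of $m_t$ instead of the $\ell_2$ norm, and so loses exactly the factor of two at stake. Second, when $\Delta$ is constant, a positive fraction of the vertices have atypical neighborhoods at all times, and one scan can carry a perturbation along arbitrarily long paths. Our upper bound has three steps.

\begin{enumerate}
\item[] \textbf{Step 1:} After a burn-in of $O(1)$ scans, we weaken the dependence on the past by a factor $s\in[0,1]$, and differentiate in $s$ the expectation of a test function. A change of measure writes the derivative as a sum over space-time paths, with weights evaluated along a \emph{single} copy of the chain.
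\item[] \textbf{Step 2:} We show that the weight of a path is close to its linear prediction unless the path has a large self-overlap, and that such paths are negligible. The threshold $\beta_s$ enters here.
\item[] \textbf{Step 3:} Each path ends at a martingale increment of the test function. The increments are orthogonal, which gives the $\ell_2$ norm.
\end{enumerate}
Step 3 follows the idea of the reverse Poincar\'e inequality for diffusions~\cite{BGL}. The outcome is the next lemma.

\begin{lem}\label{lem:upper}
\emph{(i)} For $x\in(\theta,1)$ and $\rho\in(0,1)$ there are constants $k_0,\Delta_0$ such that, if $\Delta\ge\Delta_0$, then
$\ds(k_0+t)\le C\|m^x_t\|_2+C\sqrt n\,\rho^t$ for all $t\ge1$.

\emph{(ii)} There are constants $k_0,C_0$ such that, if $\Delta\ge C_0\log^2n$, then $\ds(k_0+t)\le C\|m_t\|_2+C/n$ for all $t\ge1$.
\end{lem}

The same expansion gives a matching lower bound.

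\begin{lem}\label{lem:lower}
If $\Delta\ge C_0\log^2n$ for a large constant $C_0$, then $\ds(t-1)\ge1-C/\|m_t\|_2^2$ for all $t\ge1$.
\end{lem}

At constant degree the errors in the linear prediction accumulate over $\log n$ steps. For $q\ge3$ there is no monotonicity to prevent them from cancelling the signal. For the Glauber dynamics we use reversibility instead, together with a contraction estimate for second differences.

\begin{lem}\label{lem:glauber}
For every $\delta>0$ there is $\Delta_0$ such that, if $G$ is regular of degree $\Delta\ge\Delta_0$, then $\dg(t)\ge1-Ce^{2(1-\theta+\delta)t}/n$ for all $t\ge0$.
\end{lem}

These lemmas give the first two theorems.

\begin{proof}[Proof of Theorem~\ref{thm:speedup}]
Define $\rho$ by $(1+\delta)\log(1/\rho)=\log(2/\theta-1)$, so that $\theta/(2-\theta)<\rho<1$. Choose $x>\theta$ with $x/(2-x)<\rho$. Lemmas~\ref{lem:rec} and~\ref{lem:upper}(i) give $\ds(k_0+t)\le C\sqrt n\rho^t$, which is the upper bound. The lower bound is Lemma~\ref{lem:glauber} with a smaller $\delta$.
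\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cutoff}]
By Lemma~\ref{lem:rec}, $\|m_{t_*+r}\|_2\le\theta^r$ for $r\ge0$, and $\|m_{t_*-1-r}\|_2\ge\theta^{-r}$ for $0\le r<t_*$. Lemmas~\ref{lem:upper}(ii) and~\ref{lem:lower} then give $\Ts(\varepsilon)=t_*+O(1)$. The bounds on $t_*$ follow from Lemma~\ref{lem:rec}, and the extremal examples are in Section~\ref{sec:rec}.
\end{proof}

Theorem~\ref{thm:lattice} has a different mechanism. Half of a checkerboard scan is a product of commuting projections, and it removes a mode only once, however many updated sites the mode involves. The Glauber dynamics damps the mode at a rate equal to the number of those sites. A slow mode can therefore be sped up by the full factor of two only if it is essentially linear in the spins. We show that for $d\ge2$ the nonlinearity of the heat-bath rule rules this out.

\begin{lem}\label{lem:rigid}
Let $d\ge2$ and $0<J_1<J_2$. There is $\delta\in(0,1)$ such that the following holds for all $J\in[J_1,J_2]$ and even $L\ge6$. If $\lambda$ is the spectral gap of the Glauber dynamics on the torus, then the checkerboard scan has a non-constant eigenfunction with eigenvalue at least $(1-(1-\delta)\lambda)^2$.
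\end{lem}

\section{Space-time expansion}\label{sec:exp}

Let $K$ be the adjacency matrix of $G$ divided by $\Delta$. Let $e_1,\dots,e_q$ be the standard basis of $\mathbb R^q$, let $\hat e=(1/q,\dots,1/q)$, and put $g_c(h)=e^{h_c}/\sum_be^{h_b}$. An update at $v$ draws its color from $g(h)$, where $h=\beta\sum_uK_{vu}(e_{\sigma_u}-\hat e)$. Since $\|h\|_\infty\le\beta$, every color has probability bounded away from zero.

For a vector $h$ whose coordinates sum to zero, put $y(h)=\max_ch_c$. Then $\|h\|_\infty\le(q-1)y(h)$. Jensen's inequality in the denominator of $g_c$ gives $g_c(h)-1/q\le\psi(y(h))$. Hence, by~\eqref{eq:betas},
\begin{equation}\label{eq:drift}
\beta\max_c\big(g_c(h)-1/q\big)\le\kappa\,y(h).
\end{equation}
The second derivatives of $g$ are bounded, and for every vector $z$ whose coordinates sum to zero,
\begin{equation}\label{eq:lin}
g'(h)z=z/q+O\big(y(h)\|z\|\big).
\end{equation}

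\subsection{The damped process}

Fix $k_0\ge0$ and $t\ge1$. A \emph{node} is a pair $i=(v,k)$ with $v\in V$ and \emph{level} $k\in\{-k_0,\dots,t\}$. We order the nodes by level and then by vertex, and write $i-1$ for the predecessor of $i$. For $i=(v,k)$ with $k>-k_0$, put $A_{ij}=K_{vu}$ if $j=(u,k)$ with $u<v$, or if $j=(u,k-1)$ with $u>v$. All other entries of $A$ are zero. Thus $A$ is strictly lower triangular, its entries are at most $1/\Delta$, and its row and column sums are at most $1$.

For $s\in[0,1]$, obtain $A^{(s)}$ from $A$ by multiplying by $s$ the entries $A_{ij}$ with $i$ in level $1$ and $j$ in level $0$. Fix a configuration on the bottom level, and draw the remaining spins $Z_i$ in order from
\[
p_i=g(h_i),\qquad h_i=\beta\sum_jA^{(s)}_{ij}(e_{Z_j}-\hat e).
\]
For every $s$, the configuration evolves by the scan from level $1$ onward. For $s=1$, level $t$ is the state of the scan after $k_0+t$ steps. For $s=0$, the law of level $t$ does not depend on the initial configuration and is invariant under permutations of the colors.

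Let $\F_i$ be generated by the spins up to node $i$. Put $y_i=y(h_i)$ and $\xi_i=e_{Z_i}-p_i$, so that the $\xi_i$ are martingale differences. For a function $f$ of level $t$, define
\[
D_i(c)=\E[f\mid\F_{i-1},Z_i=c].
\]
We regard $D_i$ as a vector in $\mathbb R^q$ modulo constants, with the norm $|D|=\max_cD(c)-\min_cD(c)$, and we write $\|D_i\|_{L^2}=(\E|D_i|^2)^{1/2}$. The conditional variance of $D_i(Z_i)$ given $\F_{i-1}$ is of order $|D_i|^2$. Summing over the nodes above the bottom level gives
\begin{equation}\label{eq:var}
c\sum_i\|D_i\|_{L^2}^2\le\Var f\le\sum_i\|D_i\|_{L^2}^2 .
\end{equation}
Only the update probabilities in level $1$ depend on $s$, so the product rule gives
\begin{equation}\label{eq:der}
\frac d{ds}\E f=\sum_{i\text{ in level }1}\E\langle\dot p_i,D_i\rangle,\qquad
\dot p_i=\beta g'(h_i)\sum_{j\text{ in level }0}A_{ij}(e_{Z_j}-\hat e).
\end{equation}
The coordinates of $\dot p_i$ sum to zero. For $i$ in a positive level put $\alpha_i=\sum_{j\text{ in level }0}A_{ij}$. This vanishes above level $1$, and $\|\dot p_i\|\le C\alpha_i$.

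\subsection{Influence of a single spin}

For $i<j$ let
\[
r_{ij}=\frac1\Delta+\Big\|\sum_{i<k<j}A_{ki}\xi_k\Big\|_\infty\le2 .
\]
We call $f$ \emph{linear} if $f=\sum_jw_j\one(Z_j=1)$ for a nonnegative vector $w$ supported on level $t$. We put $w_i=0$ for nodes below level $t$, whether or not $f$ is linear.

\begin{lem}\label{lem:step}
Let $i$ be a node in a positive level. Suppose that $i$ is below level $t$ or that $f$ is linear. Then, modulo constants,
\[
D_i=w_ie_1+\theta\sum_jA_{ji}\,\E[\Lambda_{ij}D_j\mid\F_i],
\]
where $\Lambda_{ij}$ is an $\F_{j-1}$-measurable linear map with $\|\Lambda_{ij}-I\|\le C_1(y_j+r_{ij})$.
\end{lem}

\begin{proof}
Let $b=Z_i$ and fix a color $c$. For $j>i$ put
\[
p_j^c=g\big(h_j+\beta A_{ji}(e_c-e_b)\big),\qquad R_j^c=\prod_{i<k\le j}\frac{p^c_k(Z_k)}{p_k(Z_k)},
\]
with $R_i^c=1$. If $N$ is the last node, then $R_N^c$ is the likelihood ratio of the future when $Z_i$ is replaced by $c$. Hence
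\[
D_i(c)-D_i(b)=w_i\big(\one(c=1)-\one(b=1)\big)+\E[(R^c_N-1)f\mid\F_i].
\]
Write $R_N^c-1$ as a telescoping sum, and note that
\[
\E[(R^c_j-R^c_{j-1})f\mid\F_{j-1}]=R^c_{j-1}\langle p_j^c-p_j,D_j\rangle .
\]
This vanishes if $A_{ji}=0$. Otherwise define $(\Lambda_{ij}D)(c)=R^c_{j-1}\langle p^c_j-p_j,D\rangle/(\theta A_{ji})$, which gives the identity.

By~\eqref{eq:lin}, $p_j^c-p_j=\theta A_{ji}\big(e_c-e_b+O(y_j+1/\Delta)\big)$. Moreover,
\[
\log R^c_{j-1}=\sum_{i<k<j}\Big[\beta A_{ki}\big(\xi_k(c)-\xi_k(b)\big)+O(A_{ki}^2)\Big]=O(r_{ij}).
\]
Since $D\mapsto(D(c)-D(b))_c$ is the identity modulo constants, the bound on $\Lambda_{ij}$ follows.
\end{proof}

A \emph{path} is a sequence $\gamma=(i_1,\dots,i_\ell)$ of $\ell\ge1$ nodes in positive levels such that $A_\gamma=\prod_{a=2}^\ell A_{i_ai_{a-1}}$ is positive. We always write $\ell$ for its number of nodes. Put $\alpha_\gamma=\alpha_{i_1}$, $\Lambda_\gamma=\Lambda_{i_1i_2}\cdots\Lambda_{i_{\ell-1}i_\ell}$, and
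\[
W_\gamma=\prod_{a=1}^\ell(1+C_1y_{i_a})\prod_{a=2}^\ell(1+C_1r_{i_{a-1}i_a}).
\]
Then $1+\|\Lambda_\gamma-I\|\le W_\gamma/(1+C_1y_{i_1})$. Define
\[
\Gamma_{ij}=\sum_{\gamma:\,i\to j}\theta^{\ell-1}A_\gamma\|W_\gamma\|_{L^2},\qquad
U_j=\theta\sum_i\alpha_i\Gamma_{ij}=\sum_{\gamma\to j}\theta^\ell\alpha_\gamma A_\gamma\|W_\gamma\|_{L^2}.
\]
Here $\gamma\to j$ means that $\gamma$ ends at $j$. For a general $f$, iterate Lemma~\ref{lem:step} until the path first enters level $t$, and apply Cauchy--Schwarz to each term. This gives
\begin{equation}\label{eq:general}
\E|D_i|\le\sum_{j\text{ in level }t}\Gamma_{ij}\|D_j\|_{L^2}.
\end{equation}
For a linear $f$ we can iterate to the end, which gives
\begin{equation}\label{eq:linear}
D_i=\sum_{\gamma\text{ from }i}\theta^{\ell-1}A_\gamma w_{i_\ell}\E[\Lambda_\gamma e_1\mid\F_i],\qquad \|D_i\|_{L^2}\le(\Gamma w)_i .
\end{equation}

For $j=(v,k)$ with $k\ge1$, write $m^x_j=m^x_k(v)$. Unrolling~\eqref{eq:rec} gives
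\begin{equation}\label{eq:mpath}
m^x_j=\sum_{\gamma\to j}x^\ell\alpha_\gamma A_\gamma=\E\,x^{\tau_j}.
\end{equation}
Here $\tau_j$ is the time at which the walk with substochastic transition matrix $A$, started at $j$, reaches level $0$. We set $\tau_j=\infty$ if the walk dies first. So $U_j$ would equal $m^\theta_j$ if every $W_\gamma$ were $1$.

\section{Burn-in along paths}

Put $\eta=s\kappa^{k_0}$. This parameter is small either after a long burn-in or under strong damping. Let
\[
N=\sum_{r\ge0}(\kappa A)^r,\qquad M=NA,\qquad S=MM^{\top},\qquad B=(1-\kappa)^{-2}.
\]
The matrix $S$ is symmetric and nonnegative. Its entries are at most $B/\Delta$ and its row sums are at most $B$. The \emph{self-overlap} of a path is $S_\gamma=\sum_{a,b=1}^\ell S_{i_ai_b}$.

\subsection{Drift and fluctuation analysis}

As in~\cite{BR}, we split each field into a drift and a martingale part.

\begin{lem}\label{lem:moment}
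For every path $\gamma$,
\[
\log\|W_\gamma\|_{L^2}\le C\Big(\eta\sum_{a=1}^\ell m^\kappa_{i_a}+\frac{\ell}{\sqrt\Delta}+S_\gamma\Big).
\]
\end{lem}

\begin{proof}
On the bottom level set $p_j=e_{Z_j}$, $\xi_j=0$ and $y_j=\beta_s$. By~\eqref{eq:drift}, the inequality $\beta\max_c(p_j(c)-1/q)\le\kappa y_j$ then holds at every node. Put $\zeta_i=\sum_jA^{(s)}_{ij}\xi_j$. Above the bottom level we have $h_i=\beta\sum_jA^{(s)}_{ij}(p_j-\hat e)+\beta\zeta_i$, and therefore
\[
y_i\le\kappa\sum_jA^{(s)}_{ij}y_j+\beta\|\zeta_i\|_\infty .
\]
Iterate this inequality. A walk from a positive level to the bottom crosses one damped entry, and then takes at least $k_0$ further steps. So, for $i$ in a positive level,
\[
y_i\le\beta_s\,\eta\,m_i^\kappa+\beta\sum_jN_{ij}\|\zeta_j\|_\infty .
\]
Put $z_j=\sum_aN_{i_aj}$ and $\Phi_c=\sum_jz_j|\zeta_j(c)|$. Then $\sum_jz_j\le\ell/(1-\kappa)$ and
\begin{equation}\label{eq:sumy}
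\sum_ay_{i_a}\le\beta_s\,\eta\sum_am^\kappa_{i_a}+\beta\sum_c\Phi_c .
\end{equation}

For $\lambda>0$, the quantity $e^{\lambda\Phi_c}$ is a convex function of the martingale differences $\xi_k(c)\in[-1,1]$. Replace these by independent uniform signs, one at a time, starting from the last. By convexity, no replacement decreases the expectation. With independent signs, $\E|\zeta_j(c)|\le(\sum_kA_{jk}^2)^{1/2}\le\Delta^{-1/2}$. Changing the $k$-th sign changes $\Phi_c$ by at most $2\sum_aM_{i_ak}$, and $\sum_k(\sum_aM_{i_ak})^2=S_\gamma$. The bounded differences inequality gives
\begin{equation}\label{eq:phi}
\E e^{\lambda\Phi_c}\le\exp\Big\{\frac{\lambda\ell}{(1-\kappa)\sqrt\Delta}+\frac{\lambda^2S_\gamma}2\Big\}.
\end{equation}

Next, $r_{ij}$ is $\F_j$-measurable and at most $2$. Orthogonality of the $\xi_k$ gives $\E[r_{ij}\mid\F_i]\le C\Delta^{-1/2}$, so $\E[e^{\lambda r_{ij}}\mid\F_i]\le1+C_\lambda\Delta^{-1/2}$. Conditioning successively along the path,
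\begin{equation}\label{eq:r}
\E\exp\Big\{\lambda\sum_{a=2}^\ell r_{i_{a-1}i_a}\Big\}\le\exp\{C_\lambda\ell/\sqrt\Delta\}.
\end{equation}
The lemma follows from \eqref{eq:sumy}--\eqref{eq:r}, the inequality $1+u\le e^u$, and H\"older's inequality.
\end{proof}

\subsection{Self-overlap of paths}

A path that visits most of a clique has self-overlap of order $\ell$, and then Lemma~\ref{lem:moment} is useless. Such paths have small total weight, because a path can never return to a node that it has passed.

\begin{lem}\label{lem:overlap}
Fix $\lambda,\delta>0$. If $\Delta$ is large enough, then for all $\ell\ge1$ and all nodes $j$,
\[
\sum_\gamma A_\gamma e^{\lambda S_\gamma}\le e^{\delta\ell},
\]
where the sum is over the paths with $\ell$ nodes that start at $j$. The same holds for the paths that end at $j$.
\end{lem}

\begin{proof}
The sum is an expectation for a killed walk $i_1=j<i_2<\cdots$ whose transition probabilities are at most $1/\Delta$. Put $\phi_a(i)=\sum_{b<a}S_{ii_b}$. Then $\phi_a\le B$, and
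\[
S_\gamma\le B\ell/\Delta+2\sum_{a=2}^\ell\phi_a(i_a).
\]
Let $u=\Delta^{-1/4}$. Given $i_1,\dots,i_{a-1}$, call a node $i>i_{a-1}$ \emph{bad} if
\[
\phi_a(i)>u+u\sum_{i_{a-1}<k<i}\phi_a(k).
\]
Every bad node has $\phi_a>u$, so the $r$-th bad node has $\phi_a>u+(r-1)u^2\ge ru^2$. Hence there are at most $B/u^2$ bad nodes, and $i_a$ is bad with conditional probability at most $B\Delta^{-1/2}$.

The intervals $(i_{a-1},i_a)$ are disjoint. Also $\phi_a\le\phi_{\ell+1}$, and $\phi_{\ell+1}$ has total mass at most $B\ell$. So if $Y$ is the number of bad steps,
\[
\sum_{a=2}^\ell\phi_a(i_a)\le u\ell+uB\ell+BY .
\]
The sum in the lemma is therefore at most
\[
\exp\{\lambda\ell(B/\Delta+2u+2uB)\}\big(1+e^{2\lambda B}B\Delta^{-1/2}\big)^\ell,
\]
which is at most $e^{\delta\ell}$ for large $\Delta$. For paths ending at $j$, reverse the order of the nodes. This does not change $S_\gamma$.
\end{proof}

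\subsection{Combining the estimates}

\begin{lem}\label{lem:weights}
The following bounds hold uniformly in $t$.
\begin{enumerate}
\item[(a)] If $\eta$ and $1/\Delta$ are small enough, then the row and column sums of $\Gamma$ are at most $C$.
\item[(b)] Fix $x\in(\theta,1)$ and $\rho\in(0,1)$. If $\eta$ and $1/\Delta$ are small enough, then $U_j\le m_j^x+C\rho^t$ for all $j$ in level $t$.
\item[(c)] Fix $\delta>0$. If $\eta$ and $(\log^2n)/\Delta$ are small enough, then $U_j\le(1+\delta)m^\theta_j+Cn^{-2}$ for all $j$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $x\in(\theta,1)$ and write $x=\theta e^{2u}$. Since $m^\kappa\le1$, Lemma~\ref{lem:moment} gives $\|W_\gamma\|_{L^2}\le e^{u\ell+CS_\gamma}$ once $\eta$ and $1/\Delta$ are small. By Lemma~\ref{lem:overlap}, the paths with $\ell$ nodes and a given first (or last) node satisfy
\begin{equation}\label{eq:tail}
\sum_\gamma\theta^\ell A_\gamma\|W_\gamma\|_{L^2}\le x^\ell .
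\end{equation}
Taking $x=\sqrt\theta$ and summing over $\ell$ proves (a).

For (b), the paths with $CS_\gamma\le u\ell$ contribute at most $m_j^x$ to $U_j$, by~\eqref{eq:mpath}. Choose $\lambda$ with $e^{-\lambda u}=\rho$. Every other path has $e^{CS_\gamma}\le\rho^\ell e^{C(1+\lambda)S_\gamma}$. By Lemma~\ref{lem:overlap}, those with $\ell$ nodes contribute at most $(x\rho)^\ell$. A path from level $1$ to level $t$ has $\ell\ge t$, and (b) follows.

For (c), \eqref{eq:tail} with $x=\sqrt\theta$ shows that the paths with $\ell>4\log n/\log(1/\theta)$ contribute at most $Cn^{-2}$. For the remaining paths, both $\ell/\sqrt\Delta$ and $S_\gamma\le B\ell^2/\Delta$ are as small as we wish. Hence
\[
\|W_\gamma\|_{L^2}\le\sqrt{1+\delta}\,\prod_a\big(1+C\eta\,m^\kappa_{i_a}\big).
\]
We sum this over paths as in Khas'minskii's lemma. Define a positive operator by
\[
(\mathcal Nz)_j=\sum_i\sum_{\gamma:\,i\to j}\theta^{\ell-1}A_\gamma\,m_i^\kappa z_i .
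\]
Expanding the product gives
\[
\sum_{\gamma\to j}\theta^\ell\alpha_\gamma A_\gamma\prod_a\big(1+C\eta\,m^\kappa_{i_a}\big)\le\sum_{r\ge0}(C\eta)^r(\mathcal N^rm^\theta)_j .
\]
Both $\kappa^{\tau_i}$ and $\theta^{\tau_i}$ are decreasing in $\tau_i$, so $m_i^\kappa m_i^\theta\le m_i^{\kappa\theta}$ by Chebyshev's association inequality. Therefore
\[
(\mathcal Nm^\theta)_j\le\sum_{\gamma\to j}\theta^\ell\alpha_\gamma A_\gamma\sum_{a=1}^\ell\kappa^a\le\frac{m^\theta_j}{1-\kappa}.
\]
The series is thus at most $\sqrt{1+\delta}\,m_j^\theta$ when $\eta$ is small.
\end{proof}

\section{Recursion}\label{sec:rec}

\begin{proof}[Proof of Lemma~\ref{lem:rec}]
The map $m^x_{t-1}\mapsto m^x_t$ is linear with nonnegative coefficients, and $m_1^x\le x\one$. This gives $m^x_{t+1}\le xm^x_t$.

Let $K^-$ and $K^+$ be the strictly lower and upper triangular parts of $K$. For $t\ge1$ and $z>0$ put $w=\sum_{k=1}^tz^km^x_k$. By~\eqref{eq:rec},
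\[
w\le x\,(K^-w+zK^+w+z\one).
\]
By symmetry, $\langle w,K^\pm w\rangle=\frac12\langle w,Kw\rangle\le\frac12\|w\|_2^2$. Taking the inner product with $w$ gives
\[
\Big(1-\frac{x(1+z)}2\Big)\|w\|_2\le xz\sqrt n .
\]
Choose $z=(2/x-1)\,t/(t+1)$. Then $\|w\|_2\le2(t+1)\sqrt n$ and $z^t\ge(2/x-1)^t/e$. Since $z^tm^x_t\le w$, the upper bound follows.

If $G$ is regular, \eqref{eq:mpath} says that $m^x_t(v)=\E x^\tau$, where $\tau$ is the time at which simple random walk from $v$ makes its $t$-th step to a larger label. Start the walk from a uniform vertex. Time reversal exchanges steps to larger labels with steps to smaller ones, so $\Pr[\tau\le2t]\ge1/2$. Hence $\sqrt n\,\|m^x_t\|_2\ge\sum_vm^x_t(v)\ge nx^{2t}/2$.
\end{proof}

We now give the examples promised in Theorem~\ref{thm:cutoff}. If $G$ is regular and bipartite, and one side is scanned before the other, then $m_t(v)\in\{\theta^{2t-1},\theta^{2t}\}$. This attains the lower bound on $t_*$.

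For the upper bound, take an even $\Delta\le\sqrt n$, join two points of $\mathbb Z/n\mathbb Z$ if they are within distance $\Delta/2$, and scan in the natural order. For all but $o(n)$ starting vertices, the directions of the first $\lceil\log^2n\rceil$ steps of the walk are independent fair coin flips. For these vertices, $m_t(v)\ge(\theta/(2-\theta))^t-\theta^{\log^2n}$. So $t_*=(1+o(1))\frac{\log n}{2\log(2/\theta-1)}$.

\section{Upper Bound}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Let $f$ be a function of level $t$ with values in $[0,1]$, and let $U^{(t)}$ be the restriction of $U$ to level $t$. By \eqref{eq:der}, \eqref{eq:general}, Cauchy--Schwarz and~\eqref{eq:var},
\[
\Big|\frac d{ds}\E f\Big|\le C\sum_i\alpha_i\,\E|D_i|\le C\sum_{j\text{ in level }t}U_j\|D_j\|_{L^2}\le C\|U^{(t)}\|_2\sqrt{\Var f}\le C\|U^{(t)}\|_2 .
\]
Integrate over $s\in[0,1]$. At $s=0$ the law of level $t$ does not depend on the initial configuration. So the laws of the scan after $k_0+t$ steps, from any two initial configurations, are within total variation distance $C\sup_s\|U^{(t)}\|_2$. The same bound then holds for $\ds(k_0+t)$.

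Since $\eta\le\kappa^{k_0}$ for all $s$, we can choose a constant $k_0$ for which Lemma~\ref{lem:weights} applies. Parts (b) and (c) of that lemma give (i) and (ii).
\end{proof}

\section{Lower Bounds}

Both lower bounds use the following consequence of Chebyshev's inequality. If a statistic has variance at most $v$ under each of two laws, and its two means differ by $m$, then the total variation distance between the laws is at least $1-8v/m^2$.

\subsection{The systematic scan}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
We may assume that $\|m_t\|_2\ge1$ and that $n$ is large. Take $k_0=0$, so that $\eta=s$, and give color $1$ to all of level $0$. Let $f$ be linear with weights $w=m_t$ on level $t$.

By \eqref{eq:lin} and~\eqref{eq:der}, $\dot p_i=\theta\alpha_i(e_1-\hat e+O(y_i))$. Hence, for a path that starts in level $1$,
\[
\langle\dot p_{i_1},\Lambda_\gamma e_1\rangle\ge\theta\alpha_\gamma\big(1-1/q-C(W_\gamma-1)\big).
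\]
Combining this with \eqref{eq:der}, \eqref{eq:linear} and~\eqref{eq:mpath},
\[
\frac d{ds}\E f\ge\sum_{j\text{ in level }t}w_j\Big(\frac12m^\theta_j-C\big(U_j-m^\theta_j\big)\Big).
\]
By Lemma~\ref{lem:weights}(c) there are constants $s_0>0$ and $C_0$ for which the right side is at least $\frac14\|w\|_2^2-C/n$ whenever $s\le s_0$. At $s=0$, color symmetry gives $\E f=\mu(f)$. So $\E f-\mu(f)\ge c\|w\|_2^2$ at $s=s_0$.

By \eqref{eq:var}, \eqref{eq:linear}, Lemma~\ref{lem:weights}(a) and the Schur test, $\Var f\le\|\Gamma w\|_2^2\le C\|w\|_2^2$ for $s\le s_0$. This holds for any nonnegative weights and uniformly in the number of levels. Letting the number of levels tend to infinity gives $\Var_\mu f\le C\|w\|_2^2$ as well.

So at $s=s_0$ the law of level $t$ is at distance at least $1-C/\|w\|_2^2$ from $\mu$. This law is obtained by applying $t-1$ scans to level $1$, which proves the lemma.
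\end{proof}

\subsection{The Glauber dynamics}

In this subsection $G$ is regular. Let $\mathcal L$ be the generator of the Glauber dynamics $(X_t)$, and let $H_t=e^{t\mathcal L}$. We write $h_v(\sigma)$ for the field at $v$, and put $p_v=g(h_v)$ and $y_v=y(h_v)$.

\begin{lem}\label{lem:gburn}
For every $p\ge1$, every initial configuration, and all $v$ and $t$,
\[
\big\|\big(y_v(X_t)-\beta e^{-(1-\kappa)t}\big)_+\big\|_{L^p}\le C_p\Delta^{-1/2}.
\]
In particular, $\mu(y_v)\le C\Delta^{-1/2}$.
\end{lem}

\begin{proof}
By Dynkin's formula,
\[
h_v(X_t)=e^{-t}h_v(X_0)+\beta\int_0^te^{-(t-r)}\sum_uK_{vu}\big(p_u(X_r)-\hat e\big)\,dr+\zeta .
\]
Each coordinate of $\zeta$ is the terminal value of a martingale with jumps at most $\beta/\Delta$ and predictable quadratic variation at most $\beta^2/\Delta$. By Bernstein's inequality for martingales, its $L^p$ norm is at most $C_p\Delta^{-1/2}$. From~\eqref{eq:drift},
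\[
y_v(X_t)\le\beta e^{-t}+\kappa\int_0^te^{-(t-r)}\sum_uK_{vu}\,y_u(X_r)\,dr+\|\zeta\|_\infty .
\]
The function $\beta e^{-(1-\kappa)t}$ satisfies this relation with equality and $\zeta=0$. So the supremum $Y$ of the norms in the lemma, over $v$ and $t$, satisfies $Y\le\kappa Y+C_p\Delta^{-1/2}$. For the last claim let $t\to\infty$.
\end{proof}

Let $a(f)$ be the largest change in $f$ caused by changing one spin. For $u\ne v$, a \emph{rectangle} at $(u,v)$ consists of configurations $\sigma^0,\dots,\sigma^3$, where $\sigma^1$ differs from $\sigma^0$ only at $u$, $\sigma^2$ differs from $\sigma^0$ only at $v$, and $\sigma^3$ has both changes. Let $b_{uv}(f)$ be the maximum of $|f(\sigma^3)-f(\sigma^1)-f(\sigma^2)+f(\sigma^0)|$ over these rectangles, and put $b(f)=\frac1n\sum_{u\ne v}b_{uv}(f)$. The bound on $a$ in the next lemma is a coupling argument with burn-in, in the spirit of~\cite{DF}.

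\begin{lem}\label{lem:gcontract}
Fix $\delta>0$. If $\Delta$ is large enough, then for all $f$ and $t$,
\[
a(H_tf)+b(H_tf)\le Ce^{-(1-\theta-\delta)t}\big(a(f)+b(f)\big).
\]
\end{lem}

\begin{proof}
\emph{The coupling.} For each ordered pair $u\ne v$ fix a rectangle at $(u,v)$, and run four copies $X^0,\dots,X^3$ from it with the same clocks. For $k=1,2$, let $I_k$ be the set of sites where $X^k\ne X^0$. Let $\tilde X$ equal $X^1$ on $I_1$ and $X^2$ elsewhere. Let $I_3$ be the union of $I_1\cap I_2$ and the set of sites where $X^3\ne\tilde X$. Initially $I_1=\{u\}$, $I_2=\{v\}$ and $I_3=\emptyset$.

At an update of $z$, first draw $X^0_z$. Given its value, draw $X^1_z$ and $X^2_z$ independently, each from an optimal coupling with $X^0_z$. Then draw $X^3_z$ from an optimal coupling with $\tilde X_z$. Put $\iota_k=\sum_{w\in I_k}K_{zw}$, evaluated before the update. By~\eqref{eq:lin}, for $k=1,2$ the site $z$ lies in $I_k$ after the update with probability at most $\vartheta_z^k\iota_k$, where
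\[
\vartheta_z^k=\theta+C\big(y_z(X^0)+y_z(X^k)\big)\le C .
\]
Every color has probability bounded below, so $z$ lies in $I_1\cap I_2$ with probability at most $C\iota_1\iota_2$. The law of $\tilde X_z$ is therefore $p_z(X^1)+p_z(X^2)-p_z(X^0)+O(\iota_1\iota_2)$. Also $h_z(X^3)=h_z(X^1)+h_z(X^2)-h_z(X^0)+O(\iota_3)$, and $g$ has bounded second derivatives. Hence $z$ lies in $I_3$ after the update with probability at most $C(\iota_3+\iota_1\iota_2)$.

\emph{Crude bounds.} These transition estimates and Gr\"onwall's inequality give, at time $t$,
\begin{gather}
\E\sum_{z\in I_1}e^{\dist(z,u)}\le e^{Ct},\qquad
\max_{z,z'}\sum_{u\ne v}e^{\dist(z,u)+\dist(z',v)}\Pr[z\in I_1,\,z'\in I_2]\le e^{Ct},\label{eq:crude}\\
\max_z\sum_{u\ne v}\Pr[z\in I_3]\le e^{Ct}.\label{eq:crude3}
\end{gather}
Here each term of a sum over $u\ne v$ refers to the coupling started from the rectangle at $(u,v)$, and terms of probability zero are omitted.

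\emph{Sharp bounds.} Fix $T$, and let $o(1)$ denote terms that tend to zero as $\Delta\to\infty$, uniformly for $t\le T$. By Lemma~\ref{lem:gburn} and Markov's inequality,
\[
\vartheta_z^k\le\bar\vartheta(t):=\theta+Ce^{-(1-\kappa)t}+C\Delta^{-1/4}
\]
outside an event whose probability is smaller than any fixed power of $1/\Delta$. These exceptional events contribute $o(1)$ to the two differential inequalities below. Indeed, for fixed $R$, at most $\Delta^{2R+2}$ terms of each sum in~\eqref{eq:crude} have distances at most $R$, and the probabilities in the other terms add up to at most $e^{CT-R}$. Thus
\[
\frac d{dt}\E|I_1|\le-(1-\bar\vartheta(t))\,\E|I_1|+o(1).
\]
Similarly, put $\pi(z,z')=\sum_{u\ne v}\Pr[z\in I_1,z'\in I_2]$ and $\Pi=\max_{z\ne z'}\pi(z,z')$. For $z\ne z'$, the update at $z$ contributes terms $K_{zw}\pi(w,z')$, and the term $w=z'$ is at most $e^{CT}/\Delta$ by~\eqref{eq:crude}. The update at $z'$ is symmetric. So
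\[
\frac d{dt}\pi(z,z')\le-2\pi(z,z')+2\bar\vartheta(t)\,\Pi+o(1).
\]
If $\Delta$ is large in terms of $T$, Gr\"onwall's inequality gives
\[
\E|I_1|\le C_2e^{-(1-\theta)T},\qquad \Pi\le C_2e^{-2(1-\theta)T}
\]
at time $T$, with $C_2$ independent of $T$.

\emph{Conclusion.} Replace $X^3$ by $\tilde X$, and reset $X^2$ to $X^0$ on $I_1\cap I_2$. The four configurations then differ through changes on the disjoint sets $I_1$ and $I_2\setminus I_1$. Telescoping over both sets,
\[
|f(X^3)-f(X^1)-f(X^2)+f(X^0)|\le2a(f)|I_3|+\sum_{z\in I_1,\;z'\in I_2,\;z\ne z'}b_{zz'}(f).
\]
Choose the rectangles that attain $b_{uv}(H_Tf)$, take expectations, and sum over $(u,v)$. With~\eqref{eq:crude3} and the bound on $\E|I_1|$, which holds for any initial disagreement, we obtain
\[
a(H_Tf)\le C_2e^{-(1-\theta)T}a(f),\qquad b(H_Tf)\le C_2e^{-2(1-\theta)T}b(f)+2e^{CT}a(f).
\]
Take $T$ with $C_2\le e^{\delta T/2}$ and iterate. The crude bounds handle the remaining time of length less than $T$.
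\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:glauber}]
We may assume that $\delta<1-\theta$. Let $\phi(\sigma)=\sum_v(\one(\sigma_v=1)-1/q)$, so that $\mu(\phi)=0$, $a(\phi)=1$ and $b(\phi)=0$. The Dirichlet form $\mathcal E(f,f')=-\mu(f\mathcal Lf')$ is the sum over $v$ of the expected covariance of $f$ and $f'$ given the spins off $v$. In particular, $\mathcal E(\phi,\phi)\ge cn$.

We have $-\mathcal L\phi=\sum_u(\one(\sigma_u=1)-p_u(1))$. By~\eqref{eq:lin} and regularity, changing $\sigma_v$ changes $-\mathcal L\phi$ by $1-\theta$ times the change in $\phi$, up to an error $O(\sum_uK_{vu}y_u+1/\Delta)$. So Lemma~\ref{lem:gburn} gives
\[
\mathcal E(\phi,-\mathcal L\phi)=(1-\theta)\mathcal E(\phi,\phi)+O(n\Delta^{-1/2}).
\]
Put $f=H_t\phi$. By the spectral theorem and Jensen's inequality, for large $\Delta$,
\[
\mathcal E(\phi,f)\ge\mathcal E(\phi,\phi)\exp\Big\{-t\,\frac{\mathcal E(\phi,-\mathcal L\phi)}{\mathcal E(\phi,\phi)}\Big\}\ge cn\,e^{-(1-\theta+\delta)t}.
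\]

We now turn this infinitesimal response into a large one. Draw $\sigma$ from $\mu$. Given $\sigma$, independently set each spin $v$ to color $1$ with probability $s\,p_v(1)$, where $p_v=p_v(\sigma)$. Let $F(s)$ be the expectation of $f$ at the resulting configuration. Then $F(0)=0$ and
\[
F'(0)=\sum_v\mu\big((\one(\sigma_v=1)-p_v(1))f\big)=\mathcal E(\phi,f).
\]
By independence and Lemma~\ref{lem:gcontract}, $|F''|\le n\,b(f)\le Cn\,e^{-(1-\theta-\delta)t}$ on $[0,1]$. Take $s=c'e^{-2\delta t}$ with $c'$ a small constant. Then $F(s)\ge cn\,e^{-(1-\theta+3\delta)t}$, so some initial configuration has $\E\phi(X_t)\ge cn\,e^{-(1-\theta+3\delta)t}$.

The martingale $H_{t-r}\phi(X_r)$, $0\le r\le t$, jumps at rate at most $n$, by at most $a(H_{t-r}\phi)$. Hence $\Var\,\phi(X_t)\le n\int_0^\infty a(H_r\phi)^2\,dr\le Cn$. Letting $t\to\infty$ gives the same bound under $\mu$. Chebyshev's inequality now proves the lemma with $3\delta$ in place of $\delta$.
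\end{proof}

\section{The checkerboard scan near criticality}\label{sec:lattice}

We now consider the Ising model on the torus. Norms and inner products are those of $L^2(\mu)$. In the proof of Lemma~\ref{lem:rigid}, constants depend only on $d$, $J_1$ and $J_2$.

Let $P_k$ be the heat-bath update at $k$, which is an orthogonal projection. Put $Q_k=I-P_k$ and $H=\sum_kQ_k$, so that $-H$ generates the Glauber dynamics. The gap satisfies $\lambda\le1$, as one sees by testing with a single spin. Let $\partial_kf=\frac12(f|_{\sigma_k=1}-f|_{\sigma_k=-1})$. Then
\[
Q_kf=(\sigma_k-t_k)\,\partial_kf,\qquad t_k=\tanh\Big(J\sum_{j\sim k}\sigma_j\Big).
\]
The operators $\partial_k$ are bounded and commute with each other. We have $\partial_kQ_k=\partial_k$, and $\partial_k$ commutes with $Q_l$ when $\dist(k,l)\ge2$. Since $|\sigma_k-t_k|$ is bounded above and below, $\|Q_kf\|\asymp\|\partial_kf\|$. Likewise $\|Q_kQ_lf\|\asymp\|\partial_k\partial_lf\|$ when $\dist(k,l)\ge2$.

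Updates at sites of the same parity commute. Let $P_{\rm e}$ and $P_{\rm o}$ be the products of the $P_k$ over the even and the odd sites. The checkerboard scan is $P_{\rm e}P_{\rm o}$.

\subsection{The slowest mode is not linear}

\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
Let $Hf=\lambda f$ with $\|f\|=1$ and $\mu(f)=0$. Then $\sum_k\|\partial_kf\|^2\asymp\lambda$. Our goal is to prove that
\begin{equation}\label{eq:defect}
\mathcal D:=\big\langle f,\big(H-(I-P_{\rm e})-(I-P_{\rm o})\big)f\big\rangle\ge\delta\lambda .
\end{equation}

\emph{Second differences at sites of the same parity.} Diagonalize the commuting projections $Q_k$, $k$ even, simultaneously. On a joint eigenspace where exactly $r$ of them equal $1$, the operator $\sum_{k\text{ even}}Q_k-(I-P_{\rm e})$ equals $(r-1)_+$. On the same space, the sum of $Q_kQ_l$ over distinct even sites at distance at most $4$ is at most $Cr\one(r\ge2)\le2C(r-1)_+$. The odd sites are treated in the same way. Therefore
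\begin{equation}\label{eq:same}
\sum_{k,l:\ \dist(k,l)\in\{2,4\}}\|\partial_k\partial_lf\|^2\le C\mathcal D .
\end{equation}

\emph{Second differences at sites of opposite parity.} Let $j$ and $k$ have opposite parity, and apply $\partial_j\partial_k$ to $Hf=\lambda f$. Let $H'$ be the sum of $Q_l$ over the sites at distance at least $2$ from both $j$ and $k$. A neighbor $l\ne k$ of $j$ has the parity of $k$, so $Q_l$ commutes with $\partial_k$. The same holds with $j$ and $k$ exchanged. Thus
\[
(2-\lambda+H')\,\partial_j\partial_kf=-\sum_{l\sim j,\;l\ne k}\partial_jQ_l\partial_kf-\sum_{l\sim k,\;l\ne j}\partial_kQ_l\partial_jf .
\]
Since $2-\lambda+H'\ge I$, we get
\[
\|\partial_j\partial_kf\|\le C\sum_{l\sim j,\;l\ne k}\|\partial_l\partial_kf\|+C\sum_{l\sim k,\;l\ne j}\|\partial_l\partial_jf\|.
\]
Together with~\eqref{eq:same}, this gives
\begin{equation}\label{eq:hess}
\sum_{j,k:\ 1\le\dist(j,k)\le3}\|\partial_j\partial_kf\|^2\le C\mathcal D .
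\end{equation}

\emph{First differences.} Fix a site $i$ and one of its neighbors $j_0$. Let $S$ be the set of the other $2d-1\ge3$ neighbors, and let $\partial_S=\prod_{j\in S}\partial_j$. The function $\partial_St_i$ depends only on $\sigma_{j_0}$ and is invariant under the global spin flip, so it is a constant $\omega$. From $\tanh x=\int_0^\infty\sin(ux)/\sinh(\pi u/2)\,du$ and an integration by parts,
\[
(-1)^{d-1}\omega=\int_0^\infty\frac{\sin^{2d-1}(uJ)\cos(uJ)}{\sinh(\pi u/2)}\,du
=\frac{\pi}{4dJ}\int_0^\infty\frac{\sin^{2d}(uJ)\cosh(\pi u/2)}{\sinh^2(\pi u/2)}\,du>0 .
\]
By continuity, $|\omega|\ge c$ for $J\in[J_1,J_2]$. (For $d=2$, $\omega=\frac18(\tanh4J-2\tanh2J)$.)

Let $S^+$ consist of $S$ and all neighbors of sites in $S$. Put $H''=\sum_{l\notin S^+}Q_l$, which commutes with $\partial_S$, and
\[
\chi_i=\sum_{j\in S}\ \sum_{l\in S^+\setminus\{j\}}\|\partial_j\partial_lf\|.
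\]
Then $\|\partial_Sf\|\le C\chi_i$, and $\sum_i\chi_i^2\le C\mathcal D$ by~\eqref{eq:hess}. We examine $\partial_SQ_lf$ for $l\in S^+$.
\begin{itemize}
\item If $l\in S$, it equals $\partial_Sf$.
\item If $l\notin S$ and $l\ne i$, then $l$ and $i$ have at most two common neighbors, since $L\ge6$. So some $j\in S$ is not adjacent to $l$, and $\|\partial_SQ_lf\|=\|\partial_{S\setminus\{j\}}Q_l\partial_jf\|\le C\|\partial_l\partial_jf\|$.
\item If $l=i$, apply the discrete product rule to $(\sigma_i-t_i)\partial_if$. The term in which all differences fall on the first factor is $-\omega\,\partial_if$. Every other term has norm at most $C\|\partial_j\partial_if\|$ for some $j\in S$.
\end{itemize}
Applying $\partial_S$ to $Hf=\lambda f$ therefore gives
\begin{equation}\label{eq:third}
\|H''\partial_Sf-\omega\,\partial_if\|\le C\chi_i .
\end{equation}
The only term of $H''$ that does not commute with $\partial_i$ is $Q_{j_0}$. Hence
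\[
H''\partial_if=\lambda\,\partial_if-\sum_{l\in S^+\cup\{j_0\}}\partial_iQ_lf+Q_{j_0}\partial_if,
\]
which has norm at most $C\sum_{l:\,\dist(l,i)\le2}\|\partial_lf\|$. Take the inner product of the vector in~\eqref{eq:third} with $\partial_if$, and use that $H''$ is self-adjoint. This gives
\[
|\omega|\,\|\partial_if\|^2\le C\chi_i\sum_{l:\,\dist(l,i)\le2}\|\partial_lf\|.
\]
Summing over $i$ and applying Cauchy--Schwarz yields $\lambda\le C\sqrt{\mathcal D\lambda}$. This proves~\eqref{eq:defect}, and we may take $\delta<1$.

\emph{The eigenvalue.} By~\eqref{eq:defect}, $\langle f,(P_{\rm e}+P_{\rm o})f\rangle\ge2-(1-\delta)\lambda$. So $P_{\rm e}+P_{\rm o}$ has a mean-zero eigenfunction $\varphi$ with eigenvalue $1+s$, where $s\ge1-(1-\delta)\lambda>0$. Applying each projection to the eigenvalue equation gives $P_{\rm e}P_{\rm o}\varphi=sP_{\rm e}\varphi$ and $P_{\rm o}P_{\rm e}\varphi=sP_{\rm o}\varphi$. In particular $P_{\rm e}\varphi\ne0$, since otherwise $P_{\rm o}\varphi=0$ and $\varphi=0$. Thus $P_{\rm e}\varphi$ is a mean-zero eigenfunction of $P_{\rm e}P_{\rm o}$ with eigenvalue $s^2$.
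\end{proof}

\subsection{From the eigenvalue to the mixing time}

We use two theorems of Lubetzky and Sly~\cite[Theorems~2 and~4]{LS13}. Under strong spatial mixing, the gap $\lambda(L)$ on the torus of side $L$ converges to a limit $\lambda_\infty>0$, and
\begin{equation}\label{eq:LS}
\Tg(\varepsilon)=(1+o(1))\frac{\log n}{2\lambda_\infty},\qquad n=L^d .
\end{equation}
Strong spatial mixing holds for all $J<J_c$. This is classical for $d=2$, and is due to Ding, Song and Sun~\cite{DSS} for $d\ge3$.

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
Take $\delta$ from Lemma~\ref{lem:rigid} for the interval $[J_c/2,J_c]$, and fix $J\in[J_c/2,J_c)$. Put $s_\infty=1-(1-\delta)\lambda_\infty$.

Realize the scan with an independent uniform variable for each update. This is a monotone coupling of all initial configurations. The spin at $v$ after $k$ scans depends only on the initial spins and the uniform variables within distance $2k$ of $v$. So the expected magnetization per site after $k$ scans from the all-plus configuration has the same value $\bar m_k$ on all even tori of side at least $r=4k+4$.

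Consider the torus of side $r$. A non-constant eigenfunction with eigenvalue $s^2$ forces two initial configurations to be at total variation distance at least $s^{2k}$ after $k$ scans. By monotonicity and spin-flip symmetry, every such distance is at most $r^d\bar m_k$. Lemma~\ref{lem:rigid} therefore gives
\[
\bar m_k\ge r^{-d}\big(1-(1-\delta)\lambda(r)\big)^{2k}=s_\infty^{2k}e^{-o(k)}\qquad(k\to\infty).
\]

Now take the torus of side $L$ and $k=\lfloor a\log n\rfloor$, where $0<a<1/(4\log(1/s_\infty))$. From the all-plus start, the total magnetization has mean $n\bar m_k\ge n^{1/2+c}$ for some $c>0$. Its variance is at most $Cnk^d$, because spins at distance greater than $4k$ are independent. Under $\mu$ it has mean zero and, by the Poincar\'e inequality, variance at most $n/\lambda(L)$. So $\ds(k)\to1$. With~\eqref{eq:LS}, we conclude that
\[
\limsup_{L\to\infty}\frac{\Tg(\varepsilon)}{\Ts(\varepsilon)}\le\frac{-2\log\big(1-(1-\delta)\lambda_\infty\big)}{\lambda_\infty}.
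\]

Finally, testing the gap with the total magnetization and using Griffiths' inequality gives $\lambda_\infty\le1/\chi(J)$, where $\chi$ is the susceptibility on $\mathbb Z^d$. It is classical that $\chi(J)\to\infty$ as $J\uparrow J_c$; see~\cite{Simon}. The right side above thus tends to $2-2\delta$, and it is at most $2-\delta$ for all $J<J_c$ close enough to $J_c$.
\end{proof}

\end{document}
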